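\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathscr H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}{\angle}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title{\large\bf Tangent-point repulsive potentials below the critical exponent:\\
geometric Sobolev--Morrey imbeddings for all $q>m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strzelecki and von der Mosel proved that an admissible $m$-dimensional set in $\R^n$ with finite tangent-point energy $\E_q$, $q>2m$, is a manifold of class $C^{1,1-2m/q}$. We extend their theorem to all $q>m$. Of the set we assume only that it has finite measure and that almost no round $(n-m)$-sphere meets it exactly once. In each ball, such a set is empty or equal to one $C^{1,\alpha}$ graph outside an exceptional set whose Hausdorff content of dimension $2m-q+\alpha q$ is bounded by a multiple of the energy. This dimension and the range of $q$ are optimal. For $m<q\le2m$ the singular set is $\HH^{2m-q}$-null, which is sharp too. We also bound the fractional Sobolev seminorm of the Gauss map by the energy, with a universal constant; for $m\ge2$ this is possible if and only if $q\ge m$. For boundaries of sets of finite perimeter and $q>m$, the energy is comparable to the $q$-th power of the seminorm of the outer normal.
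\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The tangent-point energy belongs to the family of geometric curvature energies, which measure the bending of a set without presupposing any smoothness. Fix $1\le m<n$. In this paper a \emph{surface} is a Borel set $\Sigma\subset\R^n$ with $\HH^m(\Sigma)<\infty$, together with a Borel field of $m$-planes $x\mapsto H_x\in G(n,m)$. Its energy is
\begin{equation}\label{energy}
\E_q(\Sigma)=\int_\Sigma\int_\Sigma k(x,y)^q\,d\HH^m(y)\,d\HH^m(x),
\qquad k(x,y)=\frac1{R_{\rm tp}(x,y)}=\frac{2\dist(y,x+H_x)}{|y-x|^2}.
\end{equation}
The main result of Strzelecki and von der Mosel \cite[Theorem 1.4]{SvdM} concerns exponents $q$ above the scale invariant value $2m$, and a class $\A(\delta)$ of compact sets defined by lower Ahlfors regularity, by flatness and linking conditions, and by the existence of certain parametrizations. It says that such a set of finite energy is a $C^{1,1-2m/q}$ graph in all balls of radius comparable to $\E_q(\Sigma)^{-1/(q-2m)}$ centered on it.

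For $q<2m$, cones, tiny handles and tiny spheres all cost little energy, so no such conclusion can hold everywhere. Our aim is to show that the theorem is nevertheless one case of an estimate valid for all $q>m$. The admissibility conditions are replaced by the following one. For $P\in G(n,n-m+1)$ and $c\in\R^n$ let
\[
\Psi_{P,c}\colon\R^n\to P^\perp\times\R\simeq\R^m,\qquad \Psi_{P,c}(y)=(\pi_{P^\perp}y,\,|y-c|).
\]
The nondegenerate fibres of these maps are the round $(n-m)$-spheres.

\begin{definition}\label{def}
A surface $\Sigma$ is \emph{without boundary} if almost no round $(n-m)$-sphere meets it exactly once, that is, if $\#\bigl(\Sigma\cap\Psi_{P,c}^{-1}(z)\bigr)\ne1$ for almost all $(P,c)$ and almost all $z$.
\end{definition}

Closed submanifolds, carriers of rectifiable cycles, and their countable unions of finite measure are without boundary. So is every set of class $\A(\delta)$, $0<\delta<1$, with $\E_q<\infty$ for some $q\ge m$; see Section~\ref{sec:class}. Some hypothesis of this kind is needed, because passing to a subset lowers the energy. Since the energy ignores null sets, we state the results for
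\[
\Sigma^+:=\Bigl\{x\in\R^n\colon \limsup_{r\to0}r^{-m}\HH^m(\Sigma\cap B(x,r))>0\Bigr\}.
\]
Here $B(x,r)$ is the closed ball. One has $\HH^m(\Sigma\,\triangle\,\Sigma^+)=0$ by \cite[Theorem 6.2]{Ma}, and $\Sigma^+=\Sigma$ for $\Sigma\in\A(\delta)$. The Hausdorff content $\HH^d_\infty(S)$ is the infimum of $\sum r_i^d$ over all countable covers of $S$ by balls of radii $r_i>0$. In particular, $\HH^0_\infty(S)<1$ means that $S$ is empty.

\begin{theorem}[\textbf{Geometric Sobolev--Morrey imbedding for $q>m$}]\label{thm:main}
Let $q>m$ and $0<\alpha\le1-m/q$, and assume that
\[
d:=2m-q+\alpha q\ge0 .
\]
There is a constant $C=C(n,m,q,\alpha)$ with the following property. Let $\Sigma$ be a surface without boundary with $\E_q(\Sigma)<\infty$, let $B=B(x_0,R)$ be any ball, and let $0<\lambda\le R^{-\alpha}$. Then
\begin{equation}\label{main}
\HH^d_\infty\bigl((\Sigma^+\,\triangle\,\Gamma)\cap B\bigr)\le C\lambda^{-q}\,\E_q\bigl(\Sigma\cap B(x_0,13R)\bigr),
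\end{equation}
where $\Gamma$ is either empty or the graph of a function $f\colon P\to P^\perp$, $P\in G(n,m)$, with
\[
|\nabla f(z)|\le\lambda R^\alpha,\qquad|\nabla f(z)-\nabla f(w)|\le\lambda|z-w|^\alpha\qquad\text{for all }z,w\in P.
\]
\end{theorem}

Thus \eqref{main} controls both the part of $\Sigma^+$ off the graph and the holes in the graph. The dimension $d$ cannot be lowered. If $\alpha>\max\{0,1-m/q\}$, small energy does not even make the area of the exceptional set small; in particular, there is no such theorem for $q\le m$. See Section~\ref{sec:bumps}.

For $q>2m$ we may take $\alpha=1-2m/q$ and $d=0$. Every $\lambda$ with
\[
C\,\E_q\bigl(\Sigma\cap B(x_0,13R)\bigr)<\lambda^q\le R^{2m-q}
\]
then gives $\Sigma^+\cap B=\Gamma\cap B$. This is the theorem of \cite{SvdM} for a larger class of sets, with the local energy taken over a concentric larger ball. For $d>0$ we may cover $\R^n$ by balls of radius $\lambda^{-1/\alpha}$ with bounded overlap, add the estimates, and let $\lambda\to\infty$. It follows that countably many $C^{1,\alpha}$ graphs cover $\HH^d$-almost all of $\Sigma^+$.

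The next result corresponds to $\alpha=0$. Call $x\in\Sigma^+$ \emph{flat} if every sequence $r_j\to0$ has a subsequence along which the restrictions of $\HH^m$ to $(\Sigma-x)/r_j$ converge weakly to the restriction of $\HH^m$ to a plane in $G(n,m)$. At such a point $\Sigma$ has density one. The other points of $\Sigma^+$ are \emph{singular}.

\begin{theorem}[\textbf{Size of the singular set}]\label{thm:sing}
Let $m<q\le2m$.
\begin{enumerate}
\item[\rm(i)] If $\Sigma$ is without boundary and $\E_q(\Sigma)<\infty$, then its singular set is $\HH^{2m-q}$-null. For $q=2m$ it is empty, and $\Sigma^+$ is a compact topological manifold.
\item[\rm(ii)] Conversely, every compact $\HH^{2m-q}$-null subset of $\R^m\subset\R^n$ is the singular set of a compact surface without boundary and with finite energy $\E_q$.
\end{enumerate}
\end{theorem}

We turn to a global, integral form of the imbedding. Write $\ang(P_1,P_2)=\|\pi_{P_1}-\pi_{P_2}\|$ and
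\[
\G_q(\Sigma):=\int_\Sigma\int_\Sigma\frac{\ang(H_x,H_y)^q}{|x-y|^q}\,d\HH^m(y)\,d\HH^m(x).
\]
For $q>m$ this is the $q$-th power of the $W^{1-m/q,q}$ seminorm of the Gauss map.

\begin{theorem}[\textbf{Sobolev inequality for the Gauss map}]\label{thm:sob}
If $q\ge m$, then every surface without boundary satisfies
\begin{equation}\label{sob}
\G_q(\Sigma)\le C(n,m,q)\,\E_q(\Sigma).
\end{equation}
If $m\ge2$ and $0<q<m$, this fails for every constant, even among smooth closed submanifolds.
\end{theorem}

The constant does not depend on the area, on density ratios, or on the size of graph patches. In codimension one there is a converse.

\begin{theorem}[\textbf{The energy space of hypersurfaces}]\label{thm:hyp}
Let $q>m$, and let $\Sigma$ be the reduced boundary of a bounded set $\Omega\subset\R^{m+1}$ of finite perimeter, with outer normal $\nu$ and $H_x=\nu_x^\perp$. Then, with $C=C(m,q)$,
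\[
C^{-1}\E_q(\Sigma)\le\int_\Sigma\int_\Sigma\frac{|\nu_x-\nu_y|^q}{|x-y|^q}\,d\HH^m(y)\,d\HH^m(x)\le C\,\E_q(\Sigma).
\]
\end{theorem}

In higher codimension the Gauss map cannot control the energy. If $S$ is the unit sphere of $\R^{m+1}$, then the seminorm stays bounded on $S\cup(S+he_{m+2})$ as $h\to0$, whereas $\E_q\ge ch^{m-q}$.

\medskip

Let us relate these results to earlier work. For $q>2m$, Blatt \cite{Bl} identified the compact embedded $C^1$ manifolds of finite energy as those of class $W^{2-m/q,q}$. Theorems~\ref{thm:sob} and~\ref{thm:hyp} are counterparts of this characterization with universal constants, and they persist where there are no charts. Scale invariant tangent-point energies of curves are studied in \cite{SvdMc,BRSV}. K\"afer and von der Mosel \cite{KvdM} prove self-avoidance for related M\"obius invariant energies in all dimensions, and announce corresponding results for $\E_{2m}$. The main concern of Theorem~\ref{thm:sing} is the range $q<2m$.

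In that range, the closest regularity result known to us is Kolasi\'nski's criterion \cite{Ko} for $C^{1,\alpha}$ rectifiability in terms of discrete curvatures. It yields countably many graphs which cover the set up to an $\HH^m$-null set, and so corresponds to a qualitative consequence of the case $d=m$ of Theorem~\ref{thm:main}. Dohmen and von der Mosel \cite{DvdM} have recently found the sharp lower bound of $\E_q$, $q\ge m$, for hypersurfaces of given area. Their use of alternating intersections with lines, which builds on Bushling's work \cite{Bu}, reappears in the proof of Theorem~\ref{thm:hyp}. Finally, the model for Theorem~\ref{thm:main} is the approximation of Sobolev functions by H\"older or $C^{1,\alpha}$ functions outside small sets \cite{HK,BHS}. From there we take the combination of a fractional maximal function with a Whitney extension.

\medskip

Here is an outline of the reasoning. Section~\ref{sec:2} contains the preliminaries. In Section~\ref{sec:3} we invert $\Sigma$ at a generic point $x$, a device familiar from the M\"obius energy \cite{FHW}. Definition~\ref{def} says that almost every projection of the inverted set onto an $m$-plane has full measure. Consequently, $\Sigma$ carries almost the full measure of the tangent disc in $B(x,r)$ as long as a certain conical energy at the single point $x$ is small. This replaces the iterative construction of excluded regions in \cite{SvdM}, and it needs no smallness at other points. In Section~\ref{sec:4} we pass a graph through the points which are close, on every scale, to a point of small energy density, and prove Theorem~\ref{thm:main}. Section~\ref{sec:5} treats blow-ups.

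Section~\ref{sec:6} is devoted to Theorems~\ref{thm:sob} and~\ref{thm:hyp}. The difficulty there comes from balls in which $\Sigma$ concentrates near an $(m-1)$-plane, about which the tangent planes can rotate at little cost. We count these balls by means of an almost monotone quantity, a localized $L^2$ norm of projections. Relations between conical energies, projections and Lipschitz graphs are known from \cite{MO,CT,Da}, and a similar dichotomy for balls appears in \cite{AT}. The examples are collected in Section~\ref{sec:7}.

\section{Planes, cones, and the class of surfaces without boundary}\label{sec:2}

\subsection{Notation and slabs}

We write $\pi_P$ and $Q_P$ for the orthogonal projections onto $P$ and $P^\perp$, and $Q_x:=Q_{H_x}$. The open $s$-neighbourhood of a set $L$ is $U_s(L)$, and $\omega$ is the volume of the unit ball of $\R^m$. The restriction of $\HH^m$ to $\Sigma$ is denoted by $\mu$. Unless indicated otherwise, constants $c,C$ depend only on $n,m,q$, and in Section~\ref{sec:4} also on $\alpha$.

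The first lemma is a variant of \cite[Lemma 2.6]{SvdM}.

\begin{lemma}\label{slab}
Let $P_1,P_2\in G(n,m)$ with $a:=\ang(P_1,P_2)>0$, and let $p_1,p_2\in\R^n$. There is an affine $(m-1)$-plane $L$ such that every point within distance $h$ of both $p_1+P_1$ and $p_2+P_2$ is within distance $6h/a$ of $L$.
\end{lemma}

\begin{proof}
The planes have equal dimension, so $a=\|\pi_{P_1}Q_{P_2}\|$. Take unit vectors $v\perp P_2$ and $e\in P_1$ with $\pi_{P_1}v=ae$. If $u$ is the difference of two points as in the statement, then $|Q_{P_1}u|\le2h$ and $|v\cdot u|\le2h$. Hence $a|e\cdot u|=|v\cdot\pi_{P_1}u|\le4h$, and $\dist(u,P_1\cap e^\perp)\le2h+4h/a\le6h/a$.
\end{proof}

\subsection{Cones and rectifiability}

For $x\in\Sigma$, $0<\delta<1$ and $0<r\le\infty$ we set
\[
X_\delta(x):=\{y\ne x\colon|Q_x(y-x)|\ge\delta|y-x|\},\qquad
I_\delta(x,r):=\int_{X_\delta(x)\cap B(x,r)}\frac{d\mu(y)}{|y-x|^m}.
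\]
On $X_\delta(x)$ we have $k(x,y)\ge\delta/|y-x|$. Therefore
\begin{equation}\label{cone}
I_\delta(x,r)\le\delta^{-q}r^{q-m}\int_{B(x,r)}k(x,y)^q\,d\mu(y)\qquad\text{for }q\ge m,\ r<\infty.
\end{equation}

\begin{lemma}\label{rect}
If $q\ge m$ and $\E_q(\Sigma)<\infty$, then $\Sigma$ is rectifiable, and $H_x$ is its approximate tangent plane for $\mu$-a.e.\ $x$.
\end{lemma}

\begin{proof}
By \eqref{cone}, for a.e.\ $x$ and all $\delta$ we have $r^{-m}\mu(X_\delta(x)\cap B(x,r))\le I_\delta(x,r)\to0$ as $r\to0$. Thus $H_x$ is an approximate tangent plane. A set of finite measure which has approximate tangent planes almost everywhere is rectifiable, and these planes are almost everywhere unique \cite[Theorem 15.19]{Ma}.
\end{proof}

\subsection{Surfaces without boundary}\label{sec:class}

The condition in Definition~\ref{def} is preserved under countable unions and under changes on $\HH^m$-null sets. It holds for the set $\Sigma$ on which a compactly supported rectifiable $m$-cycle, with coefficients in $\Z$ or $\Z_p$, has nonzero multiplicity. Indeed, the push-forward of the cycle under $\Psi_{P,c}$ is a compactly supported $m$-cycle in $\R^m$, hence zero. Its multiplicity at almost every $z$ is a signed sum of the multiplicities over $\Sigma\cap\Psi_{P,c}^{-1}(z)$, so this fibre is not a single point. (See \cite[4.1.30, 4.2.26]{Fe}.)

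Of the definition of $\A(\delta)$ in \cite[Section 2.3]{SvdM} we need only these features. The set $\Sigma$ is compact, and $\mu(B(y,r))\ge K_\Sigma r^m$, with some $K_\Sigma>0$, for all $y\in\Sigma$ and $r\le\operatorname{diam}\Sigma$. For a.e.\ $x$ there is a closed disc $D\subset x+H_x^\perp$ centered at $x$ with $\Sigma\cap D=\{x\}$, and there is a continuous map $f$ from a closed $m$-manifold $M$ into $\Sigma$ such that
\begin{equation}\label{link}
M\times\partial D\ni(w,v)\mapsto\frac{f(w)-v}{|f(w)-v|}\in\mathbb S^{n-1}\quad\text{has degree $1$ modulo $2$.}
\end{equation}

\begin{proposition}
If $\Sigma\in\A(\delta)$, $0<\delta<1$, and $\E_q(\Sigma)<\infty$ for some $q\ge m$, then $\Sigma$ is without boundary.
\end{proposition}

\begin{proof}
At a.e.\ $x$ we have
\begin{equation}\label{tangent}
|Q_x(y-x)|=o(|y-x|)\qquad\text{as }\Sigma\ni y\to x.
\end{equation}
Otherwise a cone $X_s(x)$ would contain balls $B(y,s|y-x|)$ with $y\in\Sigma$ arbitrarily close to $x$, and the lower bound for their measure would contradict Lemma~\ref{rect}.

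Fix $\Psi=\Psi_{P,c}$. By the area formula, for a.e.\ $z$ every $x\in\Sigma\cap\Psi^{-1}(z)$ satisfies \eqref{link} and \eqref{tangent}, differs from $c$, and is such that $D\Psi(x)|_{H_x}$ is invertible. Suppose that such a fibre is a single point, say $x=0$, and write $H=H_x$. The map $g:=(D\Psi(0)|_H)^{-1}(\Psi-z)$ takes values in $H$, has no zeros on $\Sigma\setminus\{0\}$, and satisfies $g(y)=\pi_Hy+o(|y|)$ on $\Sigma$. Choose $\rho>0$ such that $|g(y)-\pi_Hy|<|\pi_Hy|$ for $y\in\Sigma$ with $0<|y|\le\rho$, and let $U=\{|f|<\rho\}\subset M$.

All degrees below are taken modulo $2$ and over the value $0$. By \eqref{link}, the map $(w,v)\mapsto f(w)-v$ has degree $1$ on $M\times D$. Its zero set is $f^{-1}(0)\times\{0\}$, so it has degree $1$ on $U\times D$. The homotopy $\pi_Hf(w)+tQ_Hf(w)-v$, $t\in[0,1]$, creates no other zeros in $\overline U\times D$, and for $t=0$ it is a product map. Hence $\pi_H\circ f$ has degree $1$ on $U$. By a linear homotopy the same is true of $g\circ f$, which has no zeros outside $U$. Thus $g\circ f\colon M\to H$ has degree $1$. This is impossible, as $M$ is closed and $g\circ f$ is not surjective.
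\end{proof}

\section{Lower density bounds}\label{sec:3}

In this section $q\ge m$, and $\Sigma$ is a surface without boundary with $\E_q(\Sigma)<\infty$.

\subsection{Inversion and large projections}

Let $\iota(w)=w/|w|^2$, and for $x\in\Sigma$ put $\Sigma_x:=\{\iota(y-x)\colon y\in\Sigma,\ y\ne x\}$.

\begin{lemma}\label{proj}
For $\mu$-a.e.\ $x$ and almost every $W\in G(n,m)$ we have $\HH^m(W\setminus\pi_W(\Sigma_x))=0$.
\end{lemma}

\begin{proof}
By Definition~\ref{def}, Lemma~\ref{rect} and the area formula, for a.e.\ $(P,c)$ the map $D\Psi_{P,c}(x)|_{H_x}$ is singular at $\mu$-almost every point $x$ which is alone in its fibre. For fixed $x$, on the other hand, the kernel $P\cap(x-c)^\perp$ of $D\Psi_{P,c}(x)$ is complementary to $H_x$ for a.e.\ $(P,c)$. The set of triples $(x,P,c)$ for which $x$ is not alone is a projection of a Borel set, hence measurable. By Fubini's theorem, for a.e.\ $x$ and a.e.\ $(P,c)$ there is thus a point $x+u\in\Sigma$ with
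\[
u\in P\setminus\{0\},\qquad|x+u-c|=|x-c|.
\]
The last equation reads $\iota(u)\cdot a=1$, where $a=2\pi_P(c-x)$. Put $z=\iota(a)$ and $V=P\cap z^\perp$. We have shown that $\Sigma_x$ meets $z+V$ for a.e.\ $P$ and a.e.\ $z\in P$. The map $(P,z)\mapsto(W,z)$ with $W=V^\perp$ is a diffeomorphism between the manifolds of pairs with $0\ne z\in P$ and with $0\ne z\in W$, so it preserves null sets. Since $z+V=\pi_W^{-1}(z)$, the lemma follows.
\end{proof}

We fix a Borel set of full $\mu$-measure in $\Sigma$ on which Lemmas~\ref{rect} and~\ref{proj} apply, and call its points \emph{generic}.

\begin{lemma}[\textbf{$\Sigma$ almost covers its tangent disc}]\label{cover}
For each $\tau>0$ there are $\delta,\eps>0$, depending only on $n,m,\tau$, with the following property. If $x$ is generic and $I_\delta(x,r)\le\eps$, then
\[
\int_{B(x,r)}\phi\,d\mu\ge\int_{(x+H_x)\cap B(x,r)}\phi\,d\HH^m-\tau r^m
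\]
for every $\phi\colon\R^n\to[0,1]$ with Lipschitz constant at most $1/r$.
\end{lemma}

\begin{proof}
Assume $x=0$, $r=1$ and $\delta<1/4$. Write $H=H_x$, $X=X_\delta(x)$ and $\Sigma'=\Sigma_x\cap\{|w|\ge1\}$. The inversion preserves $X$ and is conformal with factor $|w|^{-2}$. Hence
\begin{equation}\label{invert}
\int_{B(0,1)}\phi\,d\mu=\int_{\Sigma'}\frac{\phi(\iota w)}{|w|^{2m}}\,d\HH^m(w),\qquad
\int_{\Sigma'\cap X}\frac{d\HH^m(w)}{|w|^m}=I_\delta(0,1)\le\eps .
\end{equation}

\step{Step 1. Choice of a projection.} Let $X_W=\{w\in\Sigma'\cap X\colon|\pi_Ww|\le1/\delta\}$. The invariant probability measure $\gamma$ on $G(n,m)$ satisfies $\gamma\{W\colon|\pi_Ww|\le s\}\le Cs^m|w|^{-m}$; see \cite[Lemma 3.11]{Ma}. Thus
\[
\int\HH^m(X_W)\,d\gamma(W)\le C\delta^{-m}\eps .
\]
If $\eps$ is small in terms of $\delta$, we can therefore choose $W$ as in Lemma~\ref{proj} with $\ang(W,H)<\delta$ and $\HH^m(X_W)\le\delta$. Then $\pi_W(\Sigma'\setminus X)$ covers the annulus $A=\{z\in W\colon1\le|z|\le1/\delta\}$ except for a set of measure at most $\delta$.

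\step{Step 2. Inverting back.} Let $w\in\Sigma'\setminus X$ and $z=\pi_Ww\in A$. Then $|w-z|\le2\delta|w|$, so that $|z|\ge(1-2\delta)|w|$ and $|\iota w-\iota z|=|w-z|/(|w||z|)\le2\delta$. Consequently,
\[
\phi(\iota w)|w|^{-2m}\ge\bigl(\phi(\iota z)-C\delta\bigr)_+|z|^{-2m}.
\]
The projection $\pi_W$ does not increase $\HH^m$. Also, $|z|^{-2m}\le1$ on $A$ and $\int_A|z|^{-2m}dz\le\omega$. So \eqref{invert} gives
\[
\int_{B(0,1)}\phi\,d\mu\ge\int_A\frac{\phi(\iota z)}{|z|^{2m}}\,dz-C\delta
=\int_{W\cap\{\delta\le|z|\le1\}}\phi\,dz-C\delta\ge\int_{H\cap B(0,1)}\phi\,dz-C'\delta .
\]
In the last step we used a rotation which takes $H$ to $W$ and is within $C\delta$ of the identity. It remains to choose $\delta\le\tau/C'$.
\end{proof}

\begin{corollary}\label{spread}
There are $\delta_0,\eps_0,c_0\in(0,1)$, depending only on $n,m$, with $\delta_0\le1/(2\sqrt n)$, such that the following holds whenever $x$ is generic and $I_{\delta_0}(x,r)\le\eps_0$.
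\begin{enumerate}
\item[\rm(a)] $\mu\bigl(B(x,r)\setminus U_{c_0r}(L)\bigr)\ge c_0r^m$ for every affine $(m-1)$-plane $L$.
\item[\rm(b)] $\mu(B(p,r/4))\ge c_0r^m$ if $|p-x|\le r/2$ and $\dist(p,x+H_x)\le r/8$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $s=s(m)\in(0,1)$ so that at least half of the disc $(x+H_x)\cap B(x,r)$ lies outside $U_{2sr}(L)$, whatever $L$ is. For (a), apply Lemma~\ref{cover} with a small $\tau$ to $\phi=\min\{1,(\dist(\cdot,L)/r-s)_+\}$. For (b), use $\phi=(1/4-|\cdot-p|/r)_+$, which is at least $1/16$ on a subdisc of radius $r/16$. Decreasing $\delta_0$ only strengthens the hypothesis.
\end{proof}

\subsection{A density gap and a two-point estimate}

Let $e(x,r):=r^{q-2m}\E_q(\Sigma\cap B(x,r))$ and $c_1:=2^{-m}c_0$.

\begin{lemma}\label{gap}
There is $\eps_1=\eps_1(n,m,q)>0$ with the following property. If $x\in\Sigma^+$, if $e(x,r)\le\eps_1$ for all $r\le R$, and if $e(x,r)\to0$ as $r\to0$, then $\mu(B(x,r))\ge c_1r^m$ for all $r\le R$.
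\end{lemma}

\begin{proof}
Put $\theta(r)=r^{-m}\mu(B(x,r))$ and suppose that $\theta(r)<c_1$ for some $r\le R$. By Corollary~\ref{spread}(a), every generic $y\in B(x,r/2)$ has $I_{\delta_0}(y,r/2)>\eps_0$. Integrating \eqref{cone} over these $y$, we obtain $\theta(r/2)\le Ce(x,r)$. This is again less than $c_1$ if $\eps_1$ is small. By iteration, $\theta(2^{-j-1}r)\le Ce(x,2^{-j}r)\to0$, contrary to $x\in\Sigma^+$.
\end{proof}

\begin{lemma}\label{two}
Let $y,y'$ be generic, $|y-y'|\le8r$ and $\beta>0$. If
\[
r^{q-m}\int_{B(y,r)}\bigl(k(y,z)^q+k(y',z)^q\bigr)\,d\mu(z)\le\beta^q,
\]
then $\ang(H_y,H_{y'})\le C\beta$ and $|Q_y(y'-y)|\le C\beta r$.
\end{lemma}

\begin{proof}
Both claims are trivial unless $\delta_0^{-q}\beta^q\le\eps_0$. So we may assume, by \eqref{cone}, that Corollary~\ref{spread} applies at $(y,r)$. Let $S$ be the set of $z\in B(y,r)$ within distance $h$ of both $y+H_y$ and $y'+H_{y'}$. For $z\in B(y,r)$ these two distances are at most $41r^2k(y,z)$ and $41r^2k(y',z)$, respectively. By Chebyshev's inequality,
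\[
\mu(B(y,r)\setminus S)\le(41\beta r/h)^qr^m<c_0r^m\qquad\text{if $h=C\beta r$ with $C$ large.}
\]
By Corollary~\ref{spread}(a), $S$ is not contained in any set $U_{c_0r}(L)$. Lemma~\ref{slab} now gives $\ang(H_y,H_{y'})\le6h/(c_0r)$. With any $z\in S$ we also get
\[
|Q_y(y'-y)|\le|Q_y(z-y)|+|Q_{y'}(y'-z)|+9r\ang(H_y,H_{y'})\le Ch.\qedhere
\]
\end{proof}

\section{Graph representations outside small sets}\label{sec:4}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By scaling we assume $B=B(0,1)$ and $\lambda\le1$. Let $t=c\lambda$, where the constant $c>0$ is small enough for the requirements below. Put $\widehat B=B(0,13)$, $E=\E_q(\Sigma\cap\widehat B)$, and
\[
K(y)=\int_{\widehat B}k(y,z)^q\,d\mu(z),\qquad\sigma(S)=\int_{S\cap\widehat B}K\,d\mu ,
\]
so that $\sigma(\R^n)=E$. For $r\in\mathcal R:=\{4,2,1,\frac12,\dots\}$ define
\[
A_r:=\{y\in B(0,5)\colon y\text{ is generic and }K(y)\le t^qr^{d-m}\}.
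\]
The inequality here is equivalent to $r^{q-m}K(y)\le(tr^\alpha)^q$. Since $d\le m$, the sets $A_r$ grow as $r$ decreases. Since $t$ is small, \eqref{cone} shows that
\begin{equation}\label{applies}
\text{Corollary~\ref{spread} applies at $(y,s)$ whenever $y\in A_r$ and $s\le2r$.}
\end{equation}
The graph will pass through
\[
F:=\{x\in\R^n\colon B(x,2r)\cap A_r\ne\emptyset\text{ for all }r\in\mathcal R\}\subset B(0,5).
\]
By \eqref{applies},
\begin{equation}\label{Fdense}
\mu(B(x,3r))\ge c_0r^m\quad\text{for }x\in F,\ r\in\mathcal R;\qquad\text{in particular, }F\subset\Sigma^+.
\end{equation}

\step{Step 1. Tangent planes along $F$.} For $x\in F$ choose $y_r\in B(x,2r)\cap A_r$. The points $y_r$ and $y_{2r}$ both lie in $A_r$, at distance at most $6r$. By Lemma~\ref{two},
\[
\ang(H_{y_r},H_{y_{2r}})\le Ctr^\alpha,\qquad|Q_{y_r}(y_{2r}-y_r)|\le Ctr^{1+\alpha}.
\]
Summing the first estimate, we see that the $H_{y_r}$ converge to a plane $T_x$ and that $\ang(T_x,H_{y_r})\le Ctr^\alpha$. We may then replace $Q_{y_r}$ by $Q_{T_x}$ in the second estimate and sum again, which gives $|Q_{T_x}(y_r-x)|\le Ctr^{1+\alpha}$.

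Let $x'\in F$ be another point, with approximating points $y_r'$. Take $r\in\mathcal R$ with $2r<|x-x'|\le4r$. Then $|y_r-y_r'|\le8r$, and one more application of Lemma~\ref{two} yields
\begin{equation}\label{whitney}
\ang(T_x,T_{x'})\le Ct|x-x'|^\alpha,\qquad|Q_{T_x}(x'-x)|\le Ct|x-x'|^{1+\alpha}.
\end{equation}
If $x\in F$ itself belongs to some $A_r$, then $T_x=H_x$; apply Lemma~\ref{two} to $x$ and $y_s$, and let $s\to0$.

\step{Step 2. The graph.} If $F\cap B=\emptyset$, let $\Gamma=\emptyset$. Otherwise fix $x_1\in F\cap B$ and put $P=T_{x_1}$. By \eqref{whitney}, for $x,x'\in F$ we have $\ang(T_x,P)\le Ct$ and $|Q_P(x'-x)|\le Ct|x'-x|$. Thus $F$ is the graph of a $Ct$-Lipschitz function $f\colon\pi_P(F)\to P^\perp$. For $z=\pi_Px$, the plane $T_x$ is the graph of a linear map $L_z$ with $\|L_z\|\le Ct$.

Let $w=\pi_Px'$. The vector $v=f(w)-f(z)-L_z(w-z)\in P^\perp$ differs from $x'-x$ by an element of $T_x$, so $|v|\le2|Q_{T_x}v|=2|Q_{T_x}(x'-x)|$. Hence \eqref{whitney} gives
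\[
\|L_z-L_w\|\le Ct|z-w|^\alpha,\qquad|f(w)-f(z)-L_z(w-z)|\le Ct|z-w|^{1+\alpha}.
\]
These are the hypotheses of Whitney's extension theorem in $C^{1,\alpha}$ \cite[Chapter VI, Theorem 4]{St}. Applied to $f-f(\pi_Px_1)$, it extends $f$ to $P$ so that $\sup|\nabla f|$ and the $\alpha$-H\"older seminorm of $\nabla f$ are at most $Ct\le\lambda$. Let $\Gamma\supset F$ be the graph of the extension.

\step{Step 3. The exceptional set.} With $c_2=5^{-m}c_1$, let
\[
Z:=\{x\in B\colon\sigma(B(x,r))>c_2t^qr^d\text{ for some }r\in(0,4]\}.
\]
The $5r$-covering lemma gives $\HH^d_\infty(Z)\le Ct^{-q}E$. It remains to show that $(\Sigma^+\triangle\,\Gamma)\cap B\subset Z$.

For $x\in B\setminus Z$ and $r\in\mathcal R$, Chebyshev's inequality gives $\mu(B(x,r)\setminus A_r)\le c_2r^m$. For such $x$ and $r$, therefore,
\begin{equation}\label{meets}
\mu(B(x,r))>c_2r^m\quad\Longrightarrow\quad B(x,r)\cap A_r\ne\emptyset .
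\end{equation}
Now let $x\in\Sigma^+\cap B\setminus Z$. For $r\le4$ we have $e(x,r)\le r^{q-2m}\sigma(B(x,r))\le c_2t^qr^{\alpha q}$. Thus Lemma~\ref{gap} applies with $R=4$, and \eqref{meets} shows that $x\in F$. In particular $F\cap B\ne\emptyset$, and $x\in\Gamma$.

\step{Step 4. There are no holes outside $Z$.} Let $p\in\Gamma\cap B\setminus Z$. We show by descending induction that $B(p,r)\cap A_r\ne\emptyset$ for all $r\in\mathcal R$. This gives $p\in F\subset\Sigma^+$ and completes the proof.

By \eqref{Fdense}, $\mu(B(p,4))\ge\mu(B(x_1,3/2))\ge c_1>c_24^m$, so the case $r=4$ follows from \eqref{meets}. Assume the claim for all radii $s\ge r$ in $\mathcal R$, and pick $y\in B(p,r)\cap A_r$. Then $y\in F$. Indeed, $y\in A_s$ for $s\le r$, and for $s\ge r$ the ball $B(y,2s)$ contains $B(p,s)$. Thus $y\in\Gamma$ and $\ang(H_y,P)=\ang(T_y,P)\le Ct$. Since $p$ lies on the same $Ct$-Lipschitz graph,
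\[
\dist(p,y+H_y)\le Ctr\le r/4 .
\]
Corollary~\ref{spread}(b) at $(y,2r)$ gives $\mu(B(p,r/2))\ge c_0(2r)^m$. By \eqref{meets}, $B(p,r/2)$ meets $A_{r/2}$.
\end{proof}

\section{Blow-ups and the singular set}\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{thm:sing}\,(i)]
Let $d=2m-q<m$, $K(y)=\int k(y,z)^q\,d\mu(z)$ and $d\sigma=K\,d\mu$. For $s>0$, the set $Z_s$ where $\limsup_{r\to0}r^{-d}\sigma(B(x,r))>s$ satisfies $s\HH^d(Z_s)\le C\sigma(Z_s)<\infty$; see \cite[Theorem 6.9]{Ma}. Hence $\HH^m(Z_s)=0$, so $\sigma(Z_s)=0$, and so $\HH^d(Z_s)=0$. It is therefore enough to show that $x\in\Sigma^+$ is flat if $r^{-d}\sigma(B(x,r))\to0$.

Let $r_j\to0$, and let $\mu_j,K_j,\sigma_j$ be associated with the surfaces $(\Sigma-x)/r_j$. By scaling, $\sigma_j(B(0,\rho))\to0$ for every $\rho$. By Lemma~\ref{gap}, $\mu_j(B(0,r))\ge c_1r^m$ for all $r\le1$ and large $j$. So there are generic points $y_j\to0$ with $K_j(y_j)\to0$. Pass to a subsequence with $H_{y_j}\to P$. By \eqref{cone} and Lemma~\ref{cover},
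\begin{equation}\label{liminf}
\liminf_{j\to\infty}\int\phi\,d\mu_j\ge\int_P\phi\,d\HH^m
\end{equation}
for all compactly supported Lipschitz functions $\phi\ge0$.

For an upper bound fix $\rho>0$ and a small $\eps>0$. Let $G_j$ be the set of generic $y\in B(y_j,\rho)$ with $K_j(y)\le\eps^q$. Then $\mu_j(B(y_j,\rho)\setminus G_j)\to0$, and $y_j\in G_j$ for large $j$. For distinct $y,y'\in G_j$, Lemma~\ref{two} with $r=|y-y'|$ gives $\ang(H_y,H_{y'})\le C_\rho\eps$ and $|Q_y(y'-y)|\le C_\rho\eps|y'-y|$. So the projection onto $H_{y_j}$ multiplies distances in $G_j$ by at least $1-2C_\rho\eps$, and $\mu_j(G_j)\le(1-2C_\rho\eps)^{-m}\omega\rho^m$. Letting $j\to\infty$ and then $\eps\to0$, we obtain
\[
\limsup_{j\to\infty}\mu_j(B(y_j,\rho))\le\omega\rho^m\qquad\text{for every }\rho .
\]
Together with \eqref{liminf}, this shows that $\mu_j$ converges weakly to the restriction of $\HH^m$ to $P$.

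If $q=2m$, then $\sup_x\sigma(B(x,r))\to0$ as $r\to0$, because $\sigma$ is finite and has no atoms. The lower bound of Lemma~\ref{gap} then holds up to a uniform radius, so $\Sigma^+$ is compact. The argument above applies to arbitrary varying centers $x_j\in\Sigma^+$, and the uniform lower bound turns weak convergence into local Hausdorff convergence of $(\Sigma^+-x_j)/r_j$ to a plane. Thus $\Sigma^+$ is Reifenberg flat with vanishing constant, and it is a topological manifold by Reifenberg's disc theorem \cite{Re}.
\end{proof}

\section{Sobolev estimates for the Gauss map}\label{sec:6}

\subsection{Columns of cubes and an almost monotone quantity}

In this subsection $\Sigma$ is an arbitrary surface. We call it \emph{tame} if there is $s_0>0$ such that $\mu(B(x,s))\le2\omega s^m$ for all $x\in\Sigma$ and $s\le s_0$. By \cite[Theorem 6.2]{Ma}, every surface is an increasing union of tame ones, up to a null set. Put
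\[
\Lambda(\Sigma):=\int I_{\delta_0}(x,\infty)\,d\mu(x).
\]

Fix an integer $b=b(m)\ge2$ so large that the $1/b$-neighbourhood of any affine hyperplane in $\R^m$ meets at most $b^m/8$ of the $b^m$ congruent subcubes of the unit cube. Throughout this section, $r$ runs through $\{b^j\colon j\in\Z\}$. Split $\Sigma$ into Borel sets $\Sigma_1,\dots,\Sigma_N$, $N=N(n,m)$, such that $\ang(H_x,W_i)\le\delta_0$ on $\Sigma_i$ for fixed planes $W_i$. Let $\mu_i$ be the restriction of $\mu$ to $\Sigma_i$.

For each $i$ choose orthonormal coordinates in which $W_i=\R^m\times\{0\}$, and let $\mathcal D_i(r)$ consist of the half-open cubes of the grid $r\Z^n$. Two cubes are in the same \emph{column} if they have the same projection onto $W_i$. In that case $\varrho(D,D')$ is the distance of their centers in the maximum norm, divided by $r$; otherwise $\varrho(D,D')=\infty$. We note that
\begin{equation}\label{vertical}
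x\in D\cap\Sigma_i,\quad y\in D',\quad2\le\varrho(D,D')<\infty\quad\Longrightarrow\quad y\in X_{\delta_0}(x),\quad|x-y|\ge r.
\end{equation}
Indeed, $u=y-x$ satisfies $|\pi_{W_i}u|\le\sqrt m\,r$ and $|Q_{W_i}u|\ge r$, so that $|Q_{W_i}u|\ge|u|/\sqrt n\ge2\delta_0|u|$.

A cube $D\in\mathcal D_i(r)$ is \emph{thin} if $\mu_i(5D\setminus U_{r/b}(L))\le\frac12\mu_i(D)$ for some affine $(m-1)$-plane $L$. Here $5D$ is the concentric cube of side $5r$. Summing over cubes of $\mathcal D_i(r)$, we define
\[
\Phi_i(r):=r^{-m}\sum_{\varrho(D,D')\le1}\mu_i(D)\mu_i(D'),\qquad
\Theta_i(r):=r^{-m}\sum_{D\text{ thin}}\mu_i(D)^2 .
\]

\begin{lemma}\label{pack}
If $\Sigma$ is tame, then for every $i$
\[
\sup_r\Phi_i(r)+\sum_r\Theta_i(r)\le C\bigl(\HH^m(\Sigma)+\Lambda(\Sigma)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\Lambda_r$ be the part of the double integral $\Lambda(\Sigma)$ which comes from pairs with $r/b\le|x-y|\le6\sqrt n\,r$. Then $\sum_r\Lambda_r\le C\Lambda(\Sigma)$. By tameness, $\Phi_i(r)\le C\HH^m(\Sigma)$ for small $r$. The lemma thus follows by summation from
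\begin{equation}\label{mono}
\Phi_i(r)+\Theta_i(r)\le\Phi_i(r/b)+C\Lambda_r .
\end{equation}

\step{Step 1. Discarding cubes.} Call $D\in\mathcal D_i(r)$ \emph{dominant} if $\mu_i(D)>\mu_i(D^*)$ for all $D^*$ with $3\le\varrho(D,D^*)\le4$. If $D$ is not dominant, pick such a $D^*$ with $\mu_i(D^*)\ge\mu_i(D)$. For $\varrho(D,D')\le1$ we then have
\[
\mu_i(D)\mu_i(D')\le\mu_i(D^*)\mu_i(D'),\qquad2\le\varrho(D^*,D')\le5 .
\]
Each pair $(D^*,D')$ arises from boundedly many $D$. By \eqref{vertical}, the terms of $\Phi_i(r)+\Theta_i(r)$ which involve a non-dominant cube add up to at most $C\Lambda_r$.

\step{Step 2. Clusters.} Two dominant cubes cannot have $\varrho\in\{3,4\}$. Hence $\varrho\le2$ is an equivalence relation on the dominant cubes. We call the union $Y$ of a class a \emph{cluster}. Put $\kappa_Y=2$ if the class contains a thin cube, and $\kappa_Y=1$ otherwise. By Step 1,
\[
\Phi_i(r)+\Theta_i(r)\le r^{-m}\sum_Y\kappa_Y\,\mu_i(Y)^2+C\Lambda_r .
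\]
The columns of $\mathcal D_i(r/b)$ cut $Y$ into $b^m$ pieces $Y_l$, and we claim that
\[
\kappa_Y\,\mu_i(Y)^2\le b^m\sum_l\mu_i(Y_l)^2 .
\]
For $\kappa_Y=1$ this is the Cauchy--Schwarz inequality. If $Y$ contains a thin cube $D$, then $Y\subset5D$, so at least half of $\mu_i(Y)$ lies in $U_{r/b}(L)$. This set meets at most $b^m/8$ of the pieces, and the Cauchy--Schwarz inequality for these pieces gives the claim.

\step{Step 3. Passing to the finer grid.} It remains to bound $(r/b)^{-m}\sum_{Y,l}\mu_i(Y_l)^2$. The sets $Y_l\times Y_l$ are disjoint. A pair $(x,y)$ in one of them satisfies $|x-y|\le3\sqrt n\,r$ and lies in two cubes of the same column of $\mathcal D_i(r/b)$. If these cubes have $\varrho\le1$, the pair is counted in $\Phi_i(r/b)$. By \eqref{vertical} at scale $r/b$, the other pairs contribute at most $C\Lambda_r$. This proves \eqref{mono}.
\end{proof}

Let $\mathcal B_r$ be the family of balls $B=B(z,2r)$, where $z$ runs through a maximal $r$-separated subset of $\R^n$. For $B\in\mathcal B_r$ and $\delta\le\delta_0$ put
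\[
B^*:=B(z,5nr),\qquad J_\delta(B):=\int_BI_\delta(x,20r)\,d\mu(x).
\]
The ball $B$ meets boundedly many cubes of each $\mathcal D_i(r)$. Applying the bound for $\Phi_i(r)$ to tame subsets which exhaust $\Sigma\cap B$, we obtain
\begin{equation}\label{upper}
r^{-m}\mu(B)^2\le C\bigl(\mu(B)+J_\delta(B)\bigr).
\end{equation}
If $q>m$, then bounded overlap and summation of a geometric series give
\begin{equation}\label{Jsum}
\sum_rr^{m-q}\sum_{B\in\mathcal B_r}J_\delta(B)\le C\int\!\!\int_{X_\delta(x)}\frac{d\mu(y)\,d\mu(x)}{|x-y|^q}\le C\delta^{-q}\E_q(\Sigma).
\end{equation}

\subsection{The proof of inequality \eqref{sob}}

We may assume that $\E_q(\Sigma)<\infty$. Any two points at distance at most $r$ lie in a common ball of $\mathcal B_r$. Hence
\begin{equation}\label{decomp}
\G_q(\Sigma)\le b^q\sum_rr^{-q}\sum_{B\in\mathcal B_r}\iint_{B\times B}\ang(H_x,H_y)^q\,d\mu\,d\mu .
\end{equation}
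We ignore balls with $\mu(B)=0$. Let $\eta=\eta(n,m)>0$ be small, as specified in Steps 2 and 3. Call $B\in\mathcal B_r$ \emph{degenerate} if $\mu(B^*\setminus U_{\eta r}(L))\le\eta\mu(B)$ for some affine $(m-1)$-plane $L$.

\step{Step 1. Nondegenerate balls.} Let $B$ be nondegenerate and $x,y\in\Sigma\cap B$. Lemma~\ref{slab} with $h=\eta r\ang(H_x,H_y)/7$ shows that
\[
\eta\mu(B)h^q\le\int_{B^*}\bigl(|Q_x(w-x)|^q+|Q_y(w-y)|^q\bigr)\,d\mu(w).
\]
We integrate over $x$ and $y$ and divide by $\mu(B)$ to obtain
\[
\iint_{B\times B}\ang(H_x,H_y)^q\,d\mu\,d\mu\le Cr^{-q}\iint_{B^*\times B^*}|Q_x(w-x)|^q\,d\mu(w)\,d\mu(x).
\]
The balls $B^*$ of one scale have bounded overlap, and the sum of $r^{-2q}$ over $r\ge|w-x|/(10n)$ is at most $C|w-x|^{-2q}$. Therefore
\begin{equation}\label{reduce}
\G_q(\Sigma)\le C\E_q(\Sigma)+C\mathcal S,\qquad\mathcal S:=\sum_rr^{-q}\sum_{B\in\mathcal B_r\text{ degenerate}}\mu(B)^2 .
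\end{equation}

\step{Step 2. Degenerate balls for $q>m$.} We claim that a degenerate ball satisfies $\eps_0\mu(B)\le J_{\delta_0}(B)$. Suppose not. Then \eqref{upper} gives $\mu(B)\le C_1r^m$, with $C_1$ independent of $\eta$. Moreover, some generic $x\in B$ has $I_{\delta_0}(x,r)\le\eps_0$. By Corollary~\ref{spread}(a),
\[
\mu(B^*\setminus U_{c_0r}(L))\ge c_0r^m\ge c_0C_1^{-1}\mu(B)\qquad\text{for every }L,
\]
a contradiction if $\eta<\min\{c_0,c_0/C_1\}$. The claim and \eqref{upper} give $r^{-m}\mu(B)^2\le CJ_{\delta_0}(B)$. Hence $\mathcal S\le C\E_q(\Sigma)$ by \eqref{Jsum}.

\step{Step 3. Degenerate balls for $q=m$.} Step 1 applies to arbitrary surfaces, so let $\Sigma$ first be any tame surface. For each $B\in\mathcal B_r$ there are an index $i$ and a cube $D\in\mathcal D_i(r)$ meeting $B$ with $\mu_i(D)\ge c\mu(B)$, and then $5D\subset B^*$. If $B$ is degenerate and $\eta\le\min\{1/b,c/2\}$, this cube is thin. Each cube is chosen by boundedly many balls, so Lemma~\ref{pack} bounds $\mathcal S$. Since $\Lambda(\Sigma)\le C\E_m(\Sigma)$ by \eqref{cone}, we conclude from \eqref{reduce} that
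\[
\G_m(\Sigma)\le C\bigl(\E_m(\Sigma)+\HH^m(\Sigma)\bigr).
\]
By monotone convergence this holds for every surface.

If $\Sigma$ is without boundary, then the conclusion of Corollary~\ref{spread}(a) fails for large $r$, because $\mu$ is finite. So $I_{\delta_0}(x,\infty)>\eps_0$ for every generic $x$, and $\eps_0\HH^m(\Sigma)\le\Lambda(\Sigma)\le C\E_m(\Sigma)$. This completes the proof of \eqref{sob}.\hfill$\Box$

\subsection{Hypersurfaces}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
We use the following slicing property of sets of finite perimeter; see \cite{Bu} and \cite[Section 2]{DvdM}. For $\mu$-a.e.\ $x$ and a.e.\ $v\in\mathbb S^m$, the set $\{s\colon x+sv\in\Omega\}$ is a finite union of intervals up to a null set. Their endpoints correspond exactly to the points of $\Sigma$ on the line. The product $\nu\cdot v$ is negative at left endpoints and positive at right endpoints.

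\step{Step 1. The first inequality.} Fix such an $x$. For $y=x+sv\in\Sigma$ with $s>0$ and $|v|=1$, put $a=\nu_x\cdot v$ and $a'=\nu_y\cdot v$. Then $k(x,y)=2|a|/s$ and $|a-a'|\le|\nu_x-\nu_y|$. Along almost every ray the signs of $aa'$ alternate, starting with a negative one, and the weight $s^{m-q}$ decreases. The radial projection $y\mapsto v$ has Jacobian $|a'|s^{-m}$, so the area formula gives
\[
\int_{\{aa'>0\}}\frac{|a|^{q-1}|a'|}{s^q}\,d\mu(y)\le\int_{\{aa'<0\}}\frac{|a|^{q-1}|a'|}{s^q}\,d\mu(y)\le\int\frac{|a-a'|^q}{s^q}\,d\mu(y).
\]
At each $y$, either $|a|\le2|a-a'|$, or else $aa'>0$ and $|a|^q\le2|a|^{q-1}|a'|$. Hence $\int|a|^qs^{-q}d\mu\le(2^q+2)\int|a-a'|^qs^{-q}d\mu$, and we integrate over $x$.

\step{Step 2. The second inequality.} The set $\Sigma$ carries a cycle, so it is without boundary. If $\nu_x\cdot\nu_y\ge0$, then $|\nu_x-\nu_y|\le\sqrt2\,\ang(H_x,H_y)$, and such pairs are handled by \eqref{sob}. We decompose the remaining integral as in \eqref{decomp}. By \eqref{Jsum}, it suffices to find $\delta=\delta(m)\le\delta_0$ such that
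\begin{equation}\label{opposite}
(\mu\otimes\mu)\{(x,y)\in B\times B\colon\nu_x\cdot\nu_y<0\}\le Cr^mJ_\delta(B)\qquad\text{for all }B\in\mathcal B_r .
\end{equation}
Call $x\in\Sigma\cap B$ \emph{good} if it has the slicing property and $I_\delta(x,20r)\le\delta$. For a good $x$, the directions $v$ for which $\{x+sv\colon0<s\le20r\}$ meets $\Sigma$ have measure at most $C\delta$. Indeed, those with $|\nu_x\cdot v|\ge\delta$ have measure at most $I_\delta(x,20r)$ by the area formula. So $\Omega$ differs from the half-space $\{w\colon(w-x)\cdot\nu_x<0\}$ by volume at most $C\delta r^{m+1}$ in $B(x,20r)$.

Suppose that $x$ and $y$ are good and $\nu_x\cdot\nu_y<0$. Then $v=(\nu_x-\nu_y)/|\nu_x-\nu_y|$ satisfies $v\cdot\nu_x=-v\cdot\nu_y\ge1/\sqrt2$. As $|x-y|\le4r$, the ball $B(x+10rv,2r)$ lies in $B(x,20r)\cap B(y,20r)$, outside the half-space of $x$, and inside that of $y$. This is impossible for small $\delta$.

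Let $B'$ be the set of points of $\Sigma\cap B$ which are not good, so that $\mu(B')\le\delta^{-1}J_\delta(B)$. The left-hand side of \eqref{opposite} is at most $2\mu(B)\mu(B')$. Multiplying \eqref{upper} by $r^m\mu(B')/\mu(B)$, we get $\mu(B)\mu(B')\le Cr^m(\mu(B')+J_\delta(B))$, and \eqref{opposite} follows.
\end{proof}

\section{Optimality}\label{sec:7}

All the examples lie in $\R^{m+1}\subset\R^n$. We identify $\R^m$ with $\R^m\times\{0\}$. Let $M_0$ be the boundary of a smooth convex body in $\R^m\times(-\infty,0]$ which coincides with $\R^m$ in $B(0,20)$.

\subsection{The exponents in Theorem~\ref{thm:main}}\label{sec:bumps}

Take $B=B(0,1)$ and $\lambda=1$. Let $\psi\in C^\infty(\R^m)$ be supported in $\{|z|<2\}$, with $\psi(z)=|z|^2$ for $|z|\le1$. We obtain $\Sigma$ from $M_0$ by inserting the graph of
\[
g(z)=Ar^{1+\alpha}\psi(z/r).
\]
Here $A$ is a large constant, and $r$ is so small that $|\nabla g|\le1$. For the points over $z$ and $w$ we have
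\begin{equation}\label{taylor}
k\le2\,|g(w)-g(z)-\nabla g(z)(w-z)|\,/\,|w-z|^2 .
\end{equation}
With $\psi$ in place of $g$, the right-hand side is in $L^q(\R^{2m})$, because $q>m$. By scaling,
\[
\E_q(\Sigma\cap B(0,13))\le CA^qr^d .
\]

Let $\Gamma$ be any graph allowed in Theorem~\ref{thm:main}. Its tangent planes agree with those of $\Sigma$ at almost all common points. For two such points over $z,w\in\{|\cdot|\le r\}$ this gives $cAr^{\alpha-1}|z-w|\le Cr^\alpha$, that is, $|z-w|\le Cr/A$. If $A$ is large, the projection of $(\Sigma\setminus\Gamma)\cap B$ therefore covers at least half of the disc $\{|z|\le r\}$. Hence
\[
\HH^s_\infty\bigl((\Sigma\setminus\Gamma)\cap B\bigr)\ge cr^s\qquad\text{for }0\le s\le m .
\]
Letting $r\to0$, we see that \eqref{main} is attained up to a constant, and that it fails for the content of any dimension $s<d$.

Now let $q>0$ and $\max\{0,1-m/q\}<\alpha\le1$. Replace $\psi$ by the sum of its translates by $4\Z^m$, and cut $g$ off in $\{14<|z|<15\}$. The same argument, applied to each bump, gives $\HH^m((\Sigma\setminus\Gamma)\cap B)\ge c$ for every $\Gamma$. But \eqref{taylor} gives $k\le CAr^\alpha/\max\{r,|z-w|\}$, so that
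\[
\E_q(\Sigma\cap B(0,13))\le CA^qr^{\alpha q}\int_{\{u\in\R^m\colon|u|\le26\}}\frac{du}{\max\{r,|u|\}^q}\longrightarrow0\qquad\text{as }r\to0 .
\]

\subsection{Prescribed singular sets}

\begin{proof}[Proof of Theorem~\ref{thm:sing}\,(ii)]
Let $d=2m-q$, and let $S$ be compact with $\HH^d(S)=0$. We may assume that $\emptyset\ne S\subset(0,1)^m$, so that $0<d<m$. Put $\ell_0=1$. Choose inductively finite families $\mathcal F_j$, $j\ge1$, of disjoint half-open dyadic cubes $D\subset\R^m$ which meet $S$ and together cover it, with side lengths satisfying
\[
\sum_{D\in\mathcal F_j}\ell(D)^d\le2^{-j}\ell_{j-1}^d,\qquad\ell_j:=\min_{D\in\mathcal F_j}\ell(D).
\]
Then $\ell(D)<\ell_{j-1}$ on $\mathcal F_j$, and $\sum_{\mathcal F_j}\ell(D)^m\le2^{-j}\ell_{j-1}^m$. Let $S_D$ be the $m$-sphere of radius $\ell(D)/10$ centered at height $\ell(D)$ above the center of $D$, and put
\[
\Sigma=M_0\cup\bigcup_j\bigcup_{D\in\mathcal F_j}S_D .
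\]
The spheres accumulate only on $S$, and $\dist(S_D,\Sigma\setminus S_D)\ge\ell(D)/4$. Thus $\Sigma$ is compact, without boundary, and smooth off $S$. Each $x\in S$ lies in arbitrarily small cubes $D$, so the upper density of $\Sigma$ at $x$ exceeds one. The singular set is therefore exactly $S$.

Next, $\mu(B(x,s))\le Cs^m$ for all balls. If the ball meets some $S_D$ with $\ell(D)>8s$, it meets no other part of $\Sigma$. Otherwise let $j$ be the first generation whose spheres it meets, if there is one. This generation contributes at most $Cs^m$, since its cubes are disjoint. The later ones contribute at most $C\ell_j^m\le Cs^m$, and $M_0$ contributes at most $Cs^m$ as well.

Since $q>m$, it follows that $\int_{\Sigma\setminus S_D}|x-y|^{-q}d\mu(y)\le C\ell(D)^{m-q}$ for $x\in S_D$. Both $k(x,y)$ and $k(y,x)$ are at most $2/|x-y|$, and $\E_q(S_D)=C\ell(D)^d$. Hence
\[
\E_q(\Sigma)\le\E_q(M_0)+C\sum_j\sum_{D\in\mathcal F_j}\ell(D)^d<\infty.\qedhere
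\]
\end{proof}

\subsection{Failure of the Sobolev inequality for $q<m$}

Let $m\ge2$, $0<q<m$ and $0<s<1/4$. In $\R^{m+1}$ consider the discs
\[
\Delta_1=B(0,s)\cap e_{m+1}^\perp,\qquad\Delta_2=B(e_1,s)\cap e_m^\perp .
\]
Their planes are perpendicular, and both contain the $x_1$-axis, so each disc is within distance $s$ of the plane of the other. Thus
\[
\G_q(\Delta_1\cup\Delta_2)\ge cs^{2m},\qquad\E_q(\Delta_1\cup\Delta_2)\le Cs^{2m+q}.
\]
Replace each disc by the ellipsoid in $\R^{m+1}$ which has this disc as its equatorial section and has remaining semi-axis $h$. As $h\to0$, the ellipsoids converge as varifolds to the discs with multiplicity two. Both integrands are continuous functions of points and planes off the diagonal, and are bounded by $2^q|x-y|^{-q}$. Convex hypersurfaces have uniformly bounded density ratios, so the pairs with $|x-y|\le\rho$ contribute at most $C\rho^{m-q}$, uniformly in $h$. Hence $\G_q$ and $\E_q$ converge to four times their values on $\Delta_1\cup\Delta_2$. For small $h$ we obtain a smooth closed submanifold with $\G_q\ge cs^{-q}\E_q$. Since $s$ can be arbitrarily small, this completes the proof of Theorem~\ref{thm:sob}.\hfill$\Box$

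\end{document}
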